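\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{\textbf{Remark}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\boldsymbol{c}}

\begin{document}
\title{\textbf{A short proof of smoothing effects for dispersive
equations on real rank one symmetric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaizuka showed that time-global smoothing estimates on the real line
carry over to real rank one symmetric spaces of noncompact type. We give
a short proof of this theorem and of the basic estimates for the weighted
spaces in which it is stated. From harmonic analysis on symmetric spaces
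we take only the Plancherel theorem and the formula for the
$\cc$-function. One reflection identity yields both the homogeneous and
the inhomogeneous estimate. A shift of contour replaces the symbol
calculus, the Radon inversion formula and the Fourier integral operators
of the original treatment. We also remove the low frequency cut-off for
weights of order less than $3/2$, and recover the gain of regularity for
the Schr\"odinger equation.
\end{abstract}

\section{Introduction}

Throughout, $X=G/K$ denotes a Riemannian symmetric space of noncompact
type whose real rank is one. We are concerned with the initial value
problem
\begin{equation}\label{eq:IVP}
D_tu-a(D_x)u=f\quad\text{in }\R\times X,\qquad
u(0,\cdot)=\varphi\quad\text{in }X,
\end{equation}
where $D_t=-i\partial_t$ and $a(D_x)$ is a Fourier multiplier with a real
symbol. In \cite{Kai08} Kaizuka proved that time-global smoothing
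estimates for the same equation on $\R$ imply such estimates for
\eqref{eq:IVP}. Our aim is to reach this result by elementary means.

We begin with some earlier work. Local smoothing goes back to Kato's study
\cite{Kato} of the KdV equation. For the Schr\"odinger equation it was
found by Constantin and Saut \cite{CS}, Sj\"olin \cite{Sj} and Vega
\cite{Ve}. Time-global weighted estimates on Euclidean spaces were
obtained by Kato and Yajima \cite{KY}, by Ben-Artzi and Klainerman
\cite{BK}, and, for homogeneous symbols of real principal type, by Chihara
\cite{Ch}. In \cite{Doi96,Doi99} Doi studied smoothing on complete
manifolds and its relation to the geodesic flow.

For symmetric spaces of any rank, Kaizuka later proved resolvent and
smoothing estimates for elliptic multipliers \cite{Kai14}. In \cite{KRZ}
Kumar, Ruzhansky and Zhang treated homogeneous weights and comparison
principles. The weights in these results depend on the distance from the
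origin. For the transfer theorem of \cite{Kai08}, whose norms are defined
through the Fourier transform, we know of no proof besides the original.

Helgason's Fourier transform of $u\in\mathscr D(X)=C_0^\infty(X)$ is
\[
\F u(\lambda,b)=\int_X e^{(-i\lambda+\rho)A(x,b)}u(x)\,dx,
\qquad (\lambda,b)\in\mathbb C\times B;
\]
the notation is explained in Section \ref{PRE}. By a \emph{symbol} we mean
a Borel function $m$ on $\R$ bounded in modulus by a polynomial. The
operator $m(D_x)$ multiplies $\F u(\lambda,b)$ by $m(\lambda)$ for
$\lambda>0$, while $m(D_H)$ is the usual multiplier in the variable
$H\in\R$. The solution of \eqref{eq:IVP} is
\[
u(t)=e^{ita(D_x)}\varphi+i\int_0^te^{i(t-\tau)a(D_x)}f(\tau)\,d\tau .
\]
We write $\langle y\rangle=(1+|y|^2)^{1/2}$.

\begin{Def}[{\cite[Definition 1.1]{Kai08}}]\label{Def:W}
For $\delta\in\R$, the space $L^{2,\delta}(X)$ is the completion of
$\mathscr D(X)$ in the norm
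\[
\|u\|_{L^{2,\delta}(X)}^2=\frac12\iint_{\R\times B}
\bigl|\langle D_\lambda\rangle^\delta
\bigl(\cc(\lambda)^{-1}\F u(\lambda,b)\bigr)\bigr|^2\,d\lambda\,db .
\]
\end{Def}

Parts (i) and (ii) of our main theorem contain
\cite[Theorem 1.2]{Kai08}. There it is assumed in addition that
$a\in C^1$ and $p,q\in C^0$, and $\sqrt2$ is written $w^{1/2}$, where
$w=2$ is the order of the Weyl group.

\begin{Thm}\label{Thm:Main}
Let $a,p,q$ be real-valued symbols and let $\delta>1/2$.

$\mathrm{(i)}$ If
\[
\bigl\|\langle H\rangle^{-\delta}p(D_H)e^{ita(D_H)}\phi\bigr\|_{L^2(\R^2)}
\le C_\delta\|\phi\|_{L^2(\R)}
\]
for all $\phi$, then for all $\varphi\in L^2(X)$
\[
\bigl\|p(D_x)e^{ita(D_x)}\varphi\bigr\|_{L^2(\R;L^{2,-\delta}(X))}
\le\sqrt2\,C_\delta\|\varphi\|_{L^2(X)}.
\]

$\mathrm{(ii)}$ Let $\chi\in C^\infty(\R)$ vanish for $|\lambda|\le1$ and
equal $1$ for $|\lambda|\ge2$. If
\[
\Bigl\|\langle H\rangle^{-\delta}(\chi q)(D_H)
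\int_0^te^{i(t-\tau)a(D_H)}F(\tau)\,d\tau\Bigr\|_{L^2(\R^2)}
\le C_\delta\|\langle H\rangle^{\delta}F\|_{L^2(\R^2)}
\]
for all $F$, then for all $f\in L^2(\R;L^{2,\delta}(X))$
\[
\Bigl\|(\chi q)(D_x)\int_0^te^{i(t-\tau)a(D_x)}f(\tau)\,d\tau
\Bigr\|_{L^2(\R;L^{2,-\delta}(X))}
\le\kappa_\delta C_\delta\|f\|_{L^2(\R;L^{2,\delta}(X))},
\]
where $\kappa_\delta$ depends only on $\delta$.

$\mathrm{(iii)}$ If $\delta<3/2$, then $\mathrm{(ii)}$ also holds with
$\chi$ replaced by $1$ in both the hypothesis and the conclusion.
\end{Thm}

The next proposition shows that the norms in Definition \ref{Def:W} are
finite, and that the estimates above control local $L^2$-norms on $X$. It
contains the inequalities proved in \cite[Proposition 3.3]{Kai08}. Here
$|x|$ is the distance from $x$ to the origin $o=eK$.

\begin{Prop}\label{Prop:W}
For each $\delta>0$ there is a constant $C$ such that, for all
$u\in\mathscr D(X)$,
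\[
\|u\|_{L^{2,\delta}(X)}\le C\|\langle x\rangle^{\delta}u\|_{L^2(X)},
\qquad
\|\langle x\rangle^{-\delta}u\|_{L^2(X)}\le C\|u\|_{L^{2,-\delta}(X)} .
\]
\end{Prop}

Fourier integral operators enter \cite{Kai08} once more, in the gain of
regularity, and they can be avoided there too. Put
$\omega_b(x)=d_xA(x,b)$, and let $\operatorname{WF}^s(u)$ be the set of
nonzero covectors at which $u$ is not microlocally in $H^s$.

\begin{Thm}\label{Thm:Gain}
Let $k$ be a positive integer and let $\Theta\subset B$ be open. Assume
that $\varphi\in L^2(X)$ and
$\langle D_\lambda\rangle^k(\cc^{-1}\F\varphi)\in L^2(\R\times\Theta)$.
Then the set $\{(x;\pm\omega_b(x)):x\in X,\ b\in\Theta\}$ is disjoint from
$\operatorname{WF}^{k}(e^{-it\Delta_X}\varphi)$ for every $t\ne0$, and
from $\operatorname{WF}^{k+1/2}(e^{-it\Delta_X}\varphi)$ for almost every
$t$.
\end{Thm}

\begin{Rem}
(i) The isometry $T$ below and the separation of positive and negative
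frequencies are Kaizuka's ideas. That step is already short in
\cite{Kai08}. Here its two cases become the single identity
\eqref{eq:fold}, and the Leibniz rule takes the place of
pseudodifferential boundedness. The larger saving concerns the weighted
norms. To show that they are finite and control local $L^2$-norms,
\cite{Kai08} uses symbol estimates for all derivatives of $\cc^{-1}$, the
Schwartz space of $X$, the Radon inversion formula, pseudodifferential
calculus and the Sobolev continuity of Fourier integral operators.
Lemma \ref{Lem:key} replaces all of these.

(ii) The statement of Proposition \ref{Prop:W} is not new. Weighted
$L^2$-continuity of the modified Radon transform is proved in every rank
in \cite{Kai14}, and we claim no novelty for the dyadic summation in our
proof. The one-sided support property in Lemma \ref{Lem:key} is modelled
on the translation representations of Lax and Phillips \cite{LP}.

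(iii) Theorem \ref{Thm:Gain} contains \cite[Theorem 1.5]{Kai08}, where
both ends of the geodesic through $x$ and $b$ are required to lie in
$\Theta$. As noted there, results of this kind may also follow from
\cite{Doi99}.
\end{Rem}

The plan of the paper is the following. Section \ref{PRE} collects what we
need from harmonic analysis. Section \ref{WL2} proves Proposition
\ref{Prop:W}. Section \ref{TGSE} proves Theorem \ref{Thm:Main}, and takes
from Section \ref{WL2} only the finiteness of the norms. Section
\ref{GOR}, on which nothing else depends, proves Theorem \ref{Thm:Gain}.

\section{Preliminaries}\label{PRE}

Our notation follows \cite{GGA,GASS}. We identify a Cartan subspace
$\mathfrak a$ and its dual isometrically with $\R$, so that the positive
chamber is $(0,\infty)$. The positive roots are $\alpha>0$ and possibly
$2\alpha$, with multiplicities $m_1\ge1$ and $m_2\ge0$. Thus
$n=\dim X=1+m_1+m_2$ and $\rho=(m_1/2+m_2)\alpha$. The measures $dH$ and
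$d\lambda$ are $(2\pi)^{-1/2}$ times Lebesgue measure, and
$\hat g(\lambda)=\int e^{-i\lambda H}g(H)\,dH$. A norm without a subscript
is an $L^2$-norm.

Let $B=K/M$ be the boundary of $X$, with its $K$-invariant probability
measure $db$. The signed distance $A(x,b)$ from $o$ to the horocycle
through $x$ with normal $b$ is smooth on $X\times B$. Its gradient in $x$
is the unit vector pointing towards $b$. With $L=-\Delta_X-\rho^2$, where
$\Delta_X$ is the Laplace--Beltrami operator, we have
\begin{equation}\label{eq:basic}
|A(x,b)|\le|x|,\qquad
\F(Lu)=\lambda^2\F u\quad(u\in\mathscr D(X)).
\end{equation}

We quote two classical results.

\begin{Thm}\label{Thm:cl}
$\mathrm{(i)}$ \textup{(Plancherel theorem,
\cite[Ch.~III, Theorem 1.5]{GASS}.)} With $dx$ suitably normalized, $\F$
extends to a unitary map of $L^2(X)$ onto
$L^2((0,\infty)\times B,|\cc|^{-2}d\lambda\,db)$, and
\[
\|u\|^2=\frac12\iint_{\R\times B}|\F u|^2|\cc|^{-2}\,d\lambda\,db .
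\]

$\mathrm{(ii)}$ \textup{(\cite[Ch.~IV, Theorem 6.14]{GGA}, rewritten by
the duplication formula.)} With $z=i\lambda/(2\alpha)$ and a constant
$c_1>0$, Harish-Chandra's $\cc$-function is given by
\begin{equation}\label{eq:c}
\cc(\lambda)^{-1}=c_1\,z\,
\frac{\Gamma(z+\frac{m_1}4+\frac12)}{\Gamma(z+\frac12)}\,
\frac{\Gamma(z+\frac{m_1}4+\frac{m_2}2)}{\Gamma(z+1)} .
\end{equation}
\end{Thm}

In particular $\overline{\cc(\lambda)}=\cc(-\lambda)$ for real $\lambda$.
Put $\varepsilon=\alpha/4$ and
$\Omega=\{\lambda\in\mathbb C:
\operatorname{Im}\lambda\le\varepsilon+|\operatorname{Re}\lambda|\}$.
The four gamma factors in \eqref{eq:c} have no zeros, and their poles lie
on the ray $\lambda\in i[\alpha/2,\infty)$, which misses $\Omega$. By
Stirling's formula, $\Gamma(z+s)/\Gamma(z+s')\sim z^{s-s'}$ as
$\lambda\to\infty$ in $\Omega$. Hence $\cc^{-1}$ is holomorphic near
$\Omega$, and
\begin{equation}\label{eq:size}
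|\cc(\lambda)^{-1}|\asymp|\lambda|(1+|\lambda|)^{(n-3)/2}
\qquad(\lambda\in\Omega).
\end{equation}

Define $T:L^2(X)\to L^2(\R\times B,dH\,db)$ by
\[
\widehat{Tu}(\lambda,b)=2^{-1/2}\cc(\lambda)^{-1}\F u(\lambda,b),
\qquad\lambda\in\R .
\]
By Theorem \ref{Thm:cl} (i) this is an isometry, and Definition
\ref{Def:W} reads
\begin{equation}\label{eq:norm}
\|u\|_{L^{2,\delta}(X)}=\|\langle H\rangle^\delta Tu\| .
\end{equation}
For $\delta\le0$ it follows by density that $L^2(X)\subset L^{2,\delta}(X)$
and that \eqref{eq:norm} holds on $L^2(X)$.

\begin{Lem}\label{Lem:int}
For every symbol $m$ we have $Tm(D_x)=m(|D_H|)T$ on the domain of
$m(D_x)$. This domain contains $\mathscr D(X)$.
\end{Lem}

\begin{proof}
By \eqref{eq:basic}, $TL=D_H^2T$ on $\mathscr D(X)$, which is a core for
$L$ because $X$ is complete. So $L\ge0$, and $T$ intertwines the
resolvents of $L$ and $D_H^2$, hence all their Borel functions. In
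particular $Tm(\sqrt L)=m(|D_H|)T$. For $\lambda>0$ this identity says
that $m(\sqrt L)=m(D_x)$. Finally, $\mathscr D(X)$ lies in the domain of
every power of $L$.
\end{proof}

\section{Basic estimates for the weighted $L^2$-spaces}\label{WL2}

This section rests on the following lemma. It says that if $u$ is
supported in the ball $|x|\le R$, then $Tu$ decays exponentially outside
$|H|\le R$.

\begin{Lem}\label{Lem:key}
There is a constant $C$, depending only on $X$, such that
\[
\|e^{\varepsilon|H|}Tu\|\le Ce^{\varepsilon R}\|u\|
\]
whenever $R>0$ and $u\in L^2(X)$ vanishes for $|x|\ge R$.
\end{Lem}

\begin{proof}
By density and Fatou's lemma we may assume $u\in\mathscr D(X)$. Since
$\lambda^{2N}\F u=\F(L^Nu)$ and $|A(x,b)|\le R$ on the support of $u$, the
entire function $\F u(\cdot,b)$ satisfies
\[
|\F u(\lambda,b)|\le
C_{u,N}(1+|\lambda|)^{-2N}e^{R|\operatorname{Im}\lambda|}
\qquad(N=0,1,2,\dots).
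\]
Together with \eqref{eq:size}, this justifies the shifts of contour below.
Fix $b$ and put
\[
g_\pm(H)=2^{-1/2}\int_\R e^{i\lambda H}\cc(\pm\lambda)^{-1}
\F u(\lambda,b)\,d\lambda .
\]
Then $g_+=Tu(\cdot,b)$ and $\|g_-\|=\|g_+\|$.

Moving the contour to $\operatorname{Im}\lambda=\mp y$ gives
$|g_\pm(H)|\le C_ue^{y(R\pm H)}$ for all $y>0$. Letting $y\to\infty$, we
see that $g_+=0$ for $H<-R$ and $g_-=0$ for $H>R$. Therefore
\[
\|e^{-\varepsilon H}g_+\|\le e^{\varepsilon R}\|g_+\|,\qquad
\|e^{\varepsilon H}g_-\|\le e^{\varepsilon R}\|g_+\| .
\]
Moving the contour to $\operatorname{Im}\lambda=\varepsilon$ shows that
$e^{\varepsilon H}g_\pm$ has the Fourier transform
$\cc(\pm(\lambda+i\varepsilon))^{-1}\F u(\lambda+i\varepsilon,b)$. By
\eqref{eq:size} these two functions have comparable moduli, so
\[
\|e^{\varepsilon H}g_+\|\le C\|e^{\varepsilon H}g_-\| .
\]
The three inequalities give
$\|e^{\varepsilon|H|}g_+\|\le(1+C)e^{\varepsilon R}\|g_+\|$. It remains to
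square and integrate over $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:W}]
For $j\ge0$ let $u_j$ be the restriction of $u$ to
$\{2^j\le\langle x\rangle<2^{j+1}\}$, and put $\beta_j=2^{j\delta}\|u_j\|$.
For $R\ge1$ we have
$\langle H\rangle^{2\delta}\le CR^{2\delta}(1+e^{\varepsilon(|H|-R)})$. So
Lemma \ref{Lem:key} with $R=2^{j+1}$ gives
$\|\langle H\rangle^{2\delta}Tu_j\|\le C2^{2j\delta}\|u_j\|$. Hence
\[
\|\langle H\rangle^{\delta}Tu\|^2
\le2\sum_{j\le l}\|\langle H\rangle^{2\delta}Tu_j\|\,\|Tu_l\|
\le C\sum_{j\le l}2^{-(l-j)\delta}\beta_j\beta_l
\le C'\sum_j\beta_j^2 ,
\]
which proves the first inequality. The second follows by duality, since
for all $v\in\mathscr D(X)$
\[
|(u,v)|=|(Tu,Tv)|
\le\|u\|_{L^{2,-\delta}(X)}\|v\|_{L^{2,\delta}(X)}
\le C\|u\|_{L^{2,-\delta}(X)}\|\langle x\rangle^\delta v\| .\qedhere
\]
\end{proof}

\section{Time-global smoothing estimates}\label{TGSE}

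By Lemma \ref{Lem:int}, we only have to replace $D_H$ by $|D_H|$ in the
hypotheses. We do this with the reflection $Jg(H)=g(-H)$.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Each hypothesis has the form
$\|\langle H\rangle^{-\delta}Sg\|\le C_\delta\|g\|_*$. Here $\|g\|_*$ is
$\|g\|$ in (i), and $\|\langle H\rangle^\delta g\|$ in (ii) and (iii). The
operator $S$ is built from the multipliers
$m_t(\lambda)=r(\lambda)e^{ita(\lambda)}$, with $r=p$, $\chi q$ and $q$
respectively. Let $S_X$ be the corresponding operator on $X$.

By density it suffices to estimate $S_Xv$ for $v\in\mathscr D(X)$ in (i),
and for $v\in\mathscr D(\R)\otimes\mathscr D(X)$ in (ii) and (iii). As
usual, $S_X$ is then extended by continuity.

Let $\theta$ be a bounded symbol which agrees with $1_{(0,\infty)}$
wherever $r\ne0$. Then
$m_t(|\lambda|)=(m_t\theta)(\lambda)+(m_t\theta)(-\lambda)$ for
$\lambda\ne0$, so Lemma \ref{Lem:int} gives
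\begin{equation}\label{eq:fold}
TS_X=\bigl(S\theta(D_H)+JS\theta(D_H)J\bigr)T .
\end{equation}
Fix $b\in B$ and put $g=Tv(\cdot,b)$. As the weight is even, the
hypothesis yields
\[
\|\langle H\rangle^{-\delta}TS_Xv(\cdot,b)\|
\le C_\delta\bigl(\|\theta(D_H)g\|_*+\|\theta(D_H)Jg\|_*\bigr).
\]
We now choose $\theta$ so that the sum in parentheses is at most
$\sqrt2\|g\|_*$ in (i), and at most $\kappa_\delta\|g\|_*$ otherwise.
Squaring and integrating over $B$ then proves the theorem, by
\eqref{eq:norm}.

(i) Take $\theta=1_{(0,\infty)}$. Then
$\|\theta(D_H)g\|^2+\|\theta(D_H)Jg\|^2=\|g\|^2$.

(ii) Take a fixed smooth $\theta$ equal to $0$ for $\lambda\le-1$ and to
$1$ for $\lambda\ge1$. Multiplication by $\theta$ is bounded on $H^j(\R)$
for $j=0,1,2,\dots$ by the Leibniz rule, hence on $H^\delta(\R)$ by
interpolation. This suffices, because
$\|Jg\|_*=\|g\|_*=\|\hat g\|_{L^2(\R;H^\delta(\R))}$.

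(iii) Take $\theta=1_{(0,\infty)}$. By \eqref{eq:c}, $\hat g$ is smooth
and vanishes at $\lambda=0$. Thus
$\partial_\lambda(\theta\hat g)=\theta\,\partial_\lambda\hat g$, and so
\[
(H+i)\theta(D_H)g=\theta(D_H)(H+i)g .
\]
The Hilbert transform, and with it $\theta(D_H)$, is bounded on
$L^2(\R,\langle H\rangle^{2\sigma}dH)$ for $|\sigma|<1/2$, this being an
$A_2$ weight \cite{HMW}. Taking $\sigma=\delta-1$ gives
$\|\theta(D_H)g\|_*\le C\|g\|_*$, with $C$ depending only on $\delta$. The
same argument applies to $Jg$.
\end{proof}

\section{Gain of regularity for the Schr\"odinger equation}\label{GOR}

We first show how to recover the regularity of $u$ from that of $Tu$.

\begin{Lem}\label{Lem:WF}
Let $u\in L^2(X)$, $s\ge0$, and let $\Theta\subset B$ be open. Suppose
that $\psi(H)Tu\in L^2(\Theta;H^s(\R))$ for all $\psi\in\mathscr D(\R)$.
Then $(x_0;\pm\omega_{b_0}(x_0))\notin\operatorname{WF}^s(u)$ for all
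$x_0\in X$ and $b_0\in\Theta$.
\end{Lem}

\begin{proof}
We treat the sign $+$, using $P=1_{(0,\infty)}(D_H)$. For the sign $-$ one
uses the negative half-line in the same way. By Theorem \ref{Thm:cl} (i),
$\sqrt2PT$ is an isometry, so $u=2T^*PTu$. Choose $R>|x_0|$ and
$\psi\in\mathscr D(\R)$ with $\psi=1$ on $[-R-1,R+1]$. Split $Tu$ into
\[
g_1=1_\Theta\psi Tu,\qquad g_2=1_\Theta(1-\psi)Tu,\qquad
g_3=1_{B\setminus\Theta}Tu .
\]

\emph{First term.} Taking adjoints in Lemma \ref{Lem:int} gives
$T^*\langle D_H\rangle^{-s}=(1+L)^{-s/2}T^*$. Hence
$T^*Pg_1\in(1+L)^{-s/2}L^2(X)$. This space lies in
$H^s_{\mathrm{loc}}(X)$, by elliptic regularity for even integers $s$ and
by interpolation in general.

\emph{Second term.} As $\eta\downarrow0$, $T^*Pg_2$ is the $L^2$-limit of
\[
(T^*e^{-\eta|D_H|}Pg_2)(x)=\iint_{\R\times B}
e^{\rho A(x,b)}Q_\eta(A(x,b)-H)\,g_2(H,b)\,dH\,db,
\]
where
$Q_\eta(y)=2^{-1/2}\int_0^\infty
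e^{i\lambda y-\eta\lambda}\cc(-\lambda)^{-1}d\lambda$.
For $\pm y\ge1$ rotate the ray of integration to $\arg\lambda=\pm\pi/4$.
By \eqref{eq:size} this gives $|Q_\eta^{(j)}(y)|\le C_j|y|^{-1}$ for every
$j\ge0$, uniformly in $\eta$. If $|x|<R$, then $|A(x,b)-H|\ge1$ on the
support of $g_2$. So the Cauchy--Schwarz inequality bounds every
$x$-derivative of the integral uniformly in $\eta$, and $T^*Pg_2$ is
smooth for $|x|<R$.

\emph{Third term.} Take coordinates near $x_0$. For $b$ in the compact set
$B\setminus\Theta$, the unit covector $\omega_b(x_0)$ differs from
$\omega_{b_0}(x_0)$. Hence there are a neighbourhood $U$ of $x_0$, an open
cone $V\ni\omega_{b_0}(x_0)$ and $\gamma>0$ such that
\[
|\xi-\lambda\omega_b(x)|\ge\gamma(|\xi|+\lambda)
\qquad(x\in U,\ \xi\in V,\ \lambda\ge0,\ b\notin\Theta).
\]
Let $v_\xi=\zeta e^{ix\cdot\xi}$ with $\zeta\in\mathscr D(U)$. The integral
defining $\F v_\xi$ has the phase $x\cdot\xi-\lambda A(x,b)$. Integration
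by parts therefore gives $\F v_\xi(\lambda,b)=O((1+|\xi|+\lambda)^{-N})$
in this range, for every $N$. By \eqref{eq:size},
$(T^*Pg_3,v_\xi)=(g_3,PTv_\xi)$ decreases rapidly for $\xi\in V$. Thus
$T^*Pg_3$ is microlocally smooth at $(x_0;\omega_{b_0}(x_0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Gain}]
Put $E_t=e^{itD_H^2}$. For $\psi\in\mathscr D(\R)$, a compact interval
$I\not\ni0$ and an integer $k\ge0$, we claim that
\begin{equation}\label{eq:1D}
\sup_{t\in I}\|\psi E_t\phi\|_{H^k(\R)}^2
+\int_I\|\psi E_t\phi\|_{H^{k+1/2}(\R)}^2\,dt
\le C\|\langle H\rangle^k\phi\|^2 .
\end{equation}
For $k=0$ this is unitarity together with the local smoothing estimate of
\cite{CS,Sj,Ve}. The general case follows by induction on $k$, because the
identity $2tD_HE_t=E_tH-HE_t$ gives
\[
D_H(\psi E_t\phi)=(D_H\psi)E_t\phi
+\frac1{2t}\bigl(\psi E_t(H\phi)-H\psi E_t\phi\bigr).
\]

By Lemma \ref{Lem:int}, $Te^{-it\Delta_X}\varphi=e^{it\rho^2}E_tT\varphi$.
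By assumption, $\langle H\rangle^kT\varphi\in L^2(\R\times\Theta)$. Apply
\eqref{eq:1D} to $\phi=T\varphi(\cdot,b)$ and integrate over $\Theta$. Do
this for countably many intervals $I$ covering $\R\setminus\{0\}$, and for
cut-offs $\psi$ equal to $1$ on $[-j,j]$, $j=1,2,\dots$. We find that
$e^{-it\Delta_X}\varphi$ satisfies the hypothesis of Lemma \ref{Lem:WF}
with $s=k$ for every $t\ne0$, and with $s=k+1/2$ for almost every $t$.
\end{proof}

\end{document}
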